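\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newcommand{\SideTitle}[1]{\bigbreak\noindent\textbullet\enskip\textsc{#1}\par\nobreak\smallskip}
\newcommand{\ZFm}{\mathsf{ZF}^-}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\ZA}[1]{\ZFm+\text{\textup{``$\aleph_{#1}$ exists''}}}
\newcommand{\WTD}{\operatorname{WTD}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\rec}{\leqslant_{\mathsf T}}
\newcommand{\eqT}{\equiv_{\mathsf T}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cS}{\mathcal S}
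\newcommand{\cE}{\mathcal E}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Weak Turing determinacy, level by level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sami's principle $\WTD_\rho(\Gamma)$ says that each Turing-cofinal set in $\Gamma$ has two members which are $\Delta^0_\rho$-equivalent but not Turing equivalent. We find its exact strength at every level of the hyperarithmetic hierarchy. In $\ZFm$, for all recursive ordinals $\rho\ge2$ and $\eta$,
\[
\WTD_\rho(\Pi^0_{\rho+\eta})\iff\Det(\Delta^0_{1+\eta}).
\]
As a corollary, $\WTD_\rho(\Pi^0_{\rho+\nu+4})$ yields a transitive model of $\ZA{\nu}$, and $\WTD_\rho(\Sigma^0_{\rho+\nu+4})$ does not. The latter is equivalent to the assertion that every true $\Pi^1_2$ sentence holds in an $\omega$-model of that theory.
\end{abstract}
\maketitle

\section*{Introduction}

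Friedman \cite{Fri} showed that Borel determinacy, even for Turing closed sets, needs the transfinite iterations of the power set operation that appear in Martin's proof \cite{Mar75}. Sami \cite{Sam} drew the same conclusion from a much more modest principle, \emph{weak Turing determinacy}:
\begin{itemize}
\item[] $\WTD_\rho(\Gamma)$: \emph{each Turing-cofinal set of reals in $\Gamma$ has two members which are $\Delta^0_\rho$-equivalent but not Turing equivalent.}
\end{itemize}
His main theorem is that, for $2\le\rho<\omega_1^{\mathsf{CK}}$, $\WTD_\rho(\Delta^1_1)$ gives transitive models of $\ZA{\nu}$ for all $\nu<\omega_1^{\mathsf{CK}}$, and so implies $\Det(\Delta^1_1)$. The proof applies the hypothesis to a $\Delta^1_1$ set obtained by reflection, with no control of its Borel rank. We prove the exact local form of this theorem, for all values of the parameters.

\begin{theorem*}[\ref{main}]
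For all recursive $\rho\ge2$ and $\eta$, $\WTD_\rho(\Pi^0_{\rho+\eta})$ is equivalent to $\Det(\Delta^0_{1+\eta})$. When $\eta=\nu+3$, both are equivalent to\textup: every true $\Pi^1_2$ sentence holds in an $\omega$-model of $\ZA{\nu}$.
\end{theorem*}

\begin{corollary*}[\ref{models}]
$\WTD_\rho(\Pi^0_{\rho+\nu+4})$ implies that $\ZA{\nu}$ has a transitive model. This is optimal\textup: $\WTD_\rho(\Sigma^0_{\rho+\nu+4})$ holds in every such model, including the least one.
\end{corollary*}

Local results were known for stronger hypotheses. By work of Friedman, sharpened by Martin, $\Sigma^0_{n+5}$ Turing determinacy gives a transitive model of $\ZA{n}$; see \cite{MarB}, \cite{MS16} and the introduction of \cite{Sam}. The corollary therefore shows that Sami's principle is strictly weaker, level by level: $\WTD_2(\Sigma^0_{n+6})$ does not imply $\Sigma^0_{n+5}$ Turing determinacy. For arbitrary games, Hachtman \cite{Hac} found the exact strength of $\Det(\Sigma^0_{1+\nu+3})$. Finite differences of $\Sigma^0_{1+\nu+2}$ sets were analyzed by Montalb\'an and Shore \cite{MS12} for $\nu=0$, and by Aguilera and Kouptchinsky \cite{AK} in general. Their determinacy is tied to syntactic reflection principles in \cite{PY} and \cite{AK}. The class $\Delta^0_{1+\nu+3}$ lies between these two cases, and the second sentence of the theorem gives its strength.

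In \S\ref{upper} a single game derives weak Turing determinacy from determinacy. In \S\ref{inmodels} we show that $\Delta^0_{1+\eta}$ games are determined in suitable $\omega$-models. The reversal is in \S\ref{lower}. As in \cite{Sam}, we apply the hypothesis to a set of complete theories and compare two term models. Our models are only slightly wellfounded, so the comparison can fail. We show that when it does, their common part supplies one of the models of \S\ref{inmodels}. The levels $\lambda$, $\lambda+1$ and $\lambda+2$, for $\lambda$ a limit, each need an argument of their own.

The comparison of illfounded models goes back to \cite{Fri}, and the count of one jump per cardinal is Martin's. Minimizing witnesses in order to gain elementarity is an idea from \cite{MS12}. Other debts are noted where they occur.

\section{Preliminaries and notation}

\subsection{The ambient theory}
We work in $\ZFm$, set theory without Power Set, formulated with Collection. $\KP$ includes Infinity and full Foundation. The letters $\alpha,\beta,\gamma,\delta,\zeta,\eta,\lambda,\nu,\xi,\rho$ denote recursive ordinals, handled through notations, and $\lambda$ is always a limit. Each instance of the principles we compare is a Boolean combination of $\Sigma^1_2$ sentences. By Shoenfield's theorem we may, and do, assume $V=L$.

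\subsection{Pointclasses}\label{classes}
Pointclasses are lightface, and reals are members of $\omega^\omega$. A set of reals is \emph{cofinal} if every real is recursive in one of its members. $\Phi_e$ is the $e$th Turing functional. The following facts are standard; see \cite[\S\S1--3]{DGHT} for jumps and differences.

We have $y\in\Delta^0_{1+\alpha}(x)$ iff $y\rec x^{(\alpha)}$, and we write $\equiv_{1+\alpha}$ for the symmetric part of this relation. For $\alpha\ge1$ the set $J_\alpha\subseteq2^\omega$ of all $\alpha$th jumps is $\Pi^0_2$, and $x$ is uniformly recursive in $x^{(\alpha)}$. The $\Pi^0_{1+\alpha+\eta}$ sets are the preimages of the $\Pi^0_{1+\eta}$ sets under $x\mapsto x^{(\alpha)}$. Disjoint $\Pi^0_\xi$ sets are separated by a $\Delta^0_\xi$ set.

By the effective Hausdorff--Kuratowski theorem, each $G\in\Delta^0_{\xi+1}$ has a \emph{difference presentation}. This is a uniformly $\Sigma^0_\xi$ sequence $(D_\delta)_{\delta\le\gamma}$ with $D_\gamma=\omega^\omega$, together with a recursive assignment of an \emph{owner}, I or II, to each $\delta$, such that
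\[
x\in G\iff\text{I owns the least $\delta$ with }x\in D_\delta .
\]
Membership in these sets is absolute for all the $\omega$-models below, so the presentation remains valid in them.

\subsection{Levels and models}\label{levels}
A \emph{level} is a set $L_c$ with $c$ a limit ordinal. A \emph{cardinal} is an infinite ordinal which is not the image of a smaller one. We use the following facts, provable in $\KP$; see \cite{Dev} and the Appendix of \cite{Sam}.
\begin{enumerate}
\item A transitive $\Sigma_1$-elementary substructure of a level is a level. Levels have definable Skolem functions, and $\Sigma_1$ Skolem functions for $\Sigma_1$ formulas. In a level, every set is an image of an ordinal.
\item Let $\mu>\omega$ be a cardinal of a level $A$. Then $L_\mu$ is a union of admissible levels, it contains each of its bounded subsets that belongs to $A$, and its cardinals are those of $A$ below $\mu$. If $\mu$ is a successor cardinal of $A$, then $L_\mu\models\ZFm$.
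\end{enumerate}
An \emph{$L$-model} is an $\omega$-model which is the union of the admissible levels belonging to it. In an $L$-model every tree has either a branch or a rank function.

\subsection{Games}\label{games}
An \emph{arena} is a set $S$ of finite sequences, called positions, which has a least element, its root, and is closed under initial segments down to the root. $[S]$ is the set of its infinite branches, and $S^p$ is the arena of extensions of $p$ in $S$. Players I and II move alternately. Each terminal position is declared lost for one player, who is regarded as having to move there. We use $P,Q$ for the two players in either order.

A strategy is identified with the set of positions consistent with it. It is \emph{safe} if it contains no terminal position lost by its player. For a coded Borel payoff, a strategy is winning iff it is safe and a certain tree has no branch. So ``winning'' is $\Sigma_1$ over an $L$-model. It is also absolute between an $L$-model and any $L$-model, or model of $\KP$, which end extends it.

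\section{Weak Turing determinacy from determinacy}\label{upper}

The game below is a variant of Martin's game for pointed trees. A counterexample to $\WTD_\rho$ provides two disjoint $\Pi$ sets, and separating them brings the payoff down to the ambiguous class.

\begin{theorem}\label{easy}
Let $\rho\ge2$. Then $\WTD_\rho(\Sigma^0_{\rho+3})$ holds. For $\eta\ge3$, $\Det(\Delta^0_{1+\eta})$ implies $\WTD_\rho(\Sigma^0_{\rho+\eta+1})$.
\end{theorem}

\begin{proof}
Write $\rho=1+\alpha$, so that $\alpha\ge1$. A cofinal countable union has a cofinal term. So let $\eta\ge2$, and suppose that $A\in\Pi^0_{\rho+\eta}$ is a counterexample to $\WTD_\rho$.

I plays an integer $i$, and II an integer $j$. They then alternately play the bits of $X$ and $Y$, respectively. Consider the conditions
\begin{itemize}
\item[(a)] $X\in J_\alpha$, say $X=x^{(\alpha)}$, and $\Phi_i^X=Y$;
\item[(b)] $Y\in J_\alpha$, say $Y=y^{(\alpha)}$, and $\Phi_j^Y=X$;
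\item[(c)] $x\not\eqT y$.
\end{itemize}
The set $Z$ of plays satisfying all three is $\Pi^0_3$. Its subsets $Z_{\rm I}$ and $Z_{\rm II}$, defined by $x\in A$ and by $y\in A$, are $\Pi^0_{1+\eta}$. They are disjoint, because (a) and (b) give $x\equiv_\rho y$. Choose $W\supseteq Z_{\rm I}$ disjoint from $Z_{\rm II}$, and let I win iff (a) holds and the play is not in $Z\setminus W$.

If $\eta\ge3$, take $W\in\Delta^0_{1+\eta}$; the payoff is then $\Delta^0_{1+\eta}$. If $\eta=2$, take for $W$ the complement of $Z_{\rm II}$; the payoff is then $\Sigma^0_3$, and Davis's theorem \cite{Dav}, which is provable in $\ZFm$, applies. In both cases the game is determined.

Let $\tau$ be a strategy for II. Choose $x\in A$ with $\tau\rec x$, and put $X=x^{(\alpha)}$. By the recursion theorem there is $i$ such that $\Phi_i^X$ is the sequence $Y$ produced by $\tau$ against $(i,X)$. This play satisfies (a), and if it is in $Z$ it is in $Z_{\rm I}$. So $\tau$ is not winning.

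Hence I has a winning strategy $\sigma$, with first move $i$. Choose $y\in A$ with $\sigma\rec y$, put $Y=y^{(\alpha)}$, and use the recursion theorem to choose $j$ so that (b) holds. For every $Y_*\in2^\omega$, the reply of $\sigma$ to $(j,Y_*)$ satisfies (a), and so determines a real $x_*$. The map $Y_*\mapsto x_*$ is recursive in $\sigma$, and is injective by (a). By compactness its inverse is recursive in $\sigma$, whence $y^{(\alpha)}\rec x\oplus\sigma$. Since $\sigma\rec y$, it follows that $x\not\rec y$. So the play is in $Z_{\rm II}$, and I loses it, a contradiction.
\end{proof}

\section{Determinacy in $\omega$-models}\label{inmodels}

\SideTitle{Unraveling.}

Fix $\nu$. For $\xi<\nu$, let $(B_{\xi,j})_{j<\omega}$ be the standard enumeration of the $\Pi^0_{1+\xi}$ sets. For $\xi>0$, the complement of $B_{\xi,j}$ is given as an r.e.\ union of sets $B_{\xi',j'}$ with $\xi'<\xi$. Fix a recursive injection $k$ of $\nu\times\omega$ into the even integers, increasing in its second argument.

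Let $K$ be an $L$-model in which $\aleph_{\xi+1}$ exists for all $\xi<\nu$. A set of positions is \emph{amenable} if, for each $n$, its part of length $\le n$ belongs to $K$. We need Martin's unraveling \cite{Mar75,MarB} for amenable strategies as well as for those in $K$. A proof of this version is given in the Appendix.

\begin{proposition}\label{unravel}
There are amenable arenas $T_\xi$ $(\xi\le\nu)$, uniformly definable over $K$, with $T_0=\omega^{<\omega}$, and commuting, monotone, length-preserving projections $T_\zeta\to T_\xi$ $(\xi\le\zeta)$, with the following properties.
\begin{enumerate}
\item If $\aleph_\xi$ exists in $K$, then $T_\xi\in K$, $T_\xi\subseteq L_{\aleph_\xi}$, and $T_\xi$ depends only on $L_{\aleph_\xi}$.
\item Suppose $k(\xi',j)>n$ whenever $\xi\le\xi'<\zeta$. Then $T_\xi$ and $T_\zeta$ have the same positions of length $\le n+1$, the projection fixes them, and terminal positions of length $\le n$ have the same losers.
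\item For $\xi<\zeta$, certain positions of $T_\zeta$ of length $k(\xi,j)+2$ \emph{accept} $B_{\xi,j}$. This depends only on their projections to $T_{\xi+1}$. A branch of $T_\zeta$, whether in $K$ or not, projects into $B_{\xi,j}$ iff it passes through such a position.
\item A safe amenable strategy $\sigma$ on $T_\zeta$ yields a safe strategy on $T_\xi$ for the same player, definable over $(K,\sigma)$, each branch $x$ of which is the projection of a branch of $\sigma$. That branch is obtained by $\Sigma$-recursion from $x$, $\sigma$ and the arenas.
\item A safe strategy $\sigma\in K$ on $T_\xi$ lifts to a safe amenable strategy on $T_\zeta$, uniformly definable over $K$, which projects into $\sigma$.
\end{enumerate}
Under the hypothesis of \textup{(2)}, clauses \textup{(4)} and \textup{(5)} also hold above any position of length $\le n$.
\end{proposition}

A payoff set $G\subseteq\omega^\omega$ pulls back to each $T_\xi$. If $\aleph_\nu$ exists in $K$ and the game on $T_\nu$ is determined in $K$, then so is $G$, by (4). By (3), $\Sigma^0_{1+\nu}$ sets pull back to open subsets of $[T_\nu]$. Hence $\Sigma^0_{1+\nu+n}$ sets pull back, uniformly, to $\boldsymbol\Sigma^0_{1+n}$ sets.

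\SideTitle{The levels $\nu+3$.}

\begin{theorem}\label{three}
If $G\in\Delta^0_{1+\nu+3}$, then $G$ is determined in every $\omega$-model of $\ZA{\nu}$.
\end{theorem}

This is essentially due to Martin \cite{MarB}. We give a short proof, which abstracts the induction on quasi-strategies used there and in \cite{MS12}. By Shoenfield's theorem we may suppose that the model $K$ satisfies $V=L$. We work in $K$ with arenas contained in $T_\nu$. They inherit the payoff and the player to move, and a player left without a move loses. A \emph{$P$-restriction} of $S$ is an arena $U\subseteq S$ with the same root, in which $Q$ keeps all the moves available in $S$.

\begin{definition}
Let $v$ be a definable class function assigning a player to each arena. A \emph{trap} for $P$ at $d\in S$ is an arena $R\subseteq S$ with $v(R)=P$, whose root is $d$ or is reached from $d$ by one move of $P$. Its \emph{exits} are the positions of $S\setminus R$ reached from $R$ by one move of $Q$.

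A \emph{plan} for $P$ in $S$ assigns a trap $R_d$ for $P$ to the root $d$ of $S$, then to each exit $d$ of that trap, and so on. We require that $P$ win every branch which passes through infinitely many successive exits.

The function $v$ is a \emph{valuation} if, for both players $P$, $v(S)=P$ whenever $P$ has a plan in $S$.
\end{definition}

\begin{lemma}\label{val}
\leavevmode
\begin{enumerate}
\item Fix $P$, and set $v(S)=P$ iff $P$ has a winning strategy in $S$. Then $v$ is a valuation.
\item If $v$ is a valuation and $v(S)=P$, then $S$ has a $P$-restriction $W$ such that $v(W^e)=P$ for all $e\in W$.
\item Let $v$ be a valuation and $E$ a Borel set of branches. Set $v_{Q,E}(S)=Q$ iff $S$ has a $Q$-restriction $U$ such that $v(U)=Q$ and $Q$ wins every branch in $[U]\cap E$. Then $v_{Q,E}$ is a valuation.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $P$ has a plan, he wins by following a winning strategy in each trap until $Q$ exits. Suppose $Q$ has a plan and $\sigma$ is winning for $P$. A trap set at a position of $\sigma$ has an exit in $\sigma$, since otherwise $\sigma$ would win in that trap. So some branch of $\sigma$ passes through infinitely many exits, which is impossible.

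(2) Let $W$ consist of the $e$ such that $v(S^d)=P$ for all $d\subseteq e$ in $S$. If $Q$ could move from $e\in W$ to $e'\notin W$, then $S^{e'}$ would be a trap for $Q$ at $e$ without exits, giving $v(S^e)=Q$. So $W$ is a $P$-restriction. If $v(W^e)=Q$, then $Q$ has a plan in $S^e$: first the trap $W^e$, and then $S^{e'}$ at each exit $e'$. This again contradicts $e\in W$.

(3) Put $w=v_{Q,E}$. Suppose $(R_d)$ is a $w$-plan for $Q$ in $S$, and let $U_d$ witness $w(R_d)=Q$. The exits of $U_d$ are exits of $R_d$. Let $U$ be the union of the sets $\{d\}\cup U_d$, for those $d$ reached from the root through such exits. Then $U$ is a $Q$-restriction of $S$, and $(U_d)$ is a $v$-plan in $U$, so $v(U)=Q$. A branch of $U$ either ends up in a single $U_d$ or passes through infinitely many exits. Thus $Q$ wins it if it lies in $E$, and $w(S)=Q$.

Suppose now that $(R_d)$ is a $w$-plan for $P$. Let $U$ be a $Q$-restriction of $S$ such that $Q$ wins every branch in $[U]\cap E$. For $d\in U$, the arena $R_d\cap U$ is a $Q$-restriction of $R_d$. Since $w(R_d)=P$, we get $v(R_d\cap U)=P$. These arenas form a $v$-plan for $P$ in $U$, so $v(U)=P$. Hence $w(S)=P$.
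\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Take a difference presentation of $G$. Write the pullback of $D_\delta$ as $\bigcup_mE_{\delta,m}$, with each $E_{\delta,m}$ a $\boldsymbol\Pi^0_2$ set.

\smallskip
\textsc{Claim.} If $P$ owns $\delta$ and $E=E_{\delta,m}$, then $v_{Q,E}=v$ for every valuation $v$.
\smallskip

We use induction on $\delta$, carried out \emph{outside} $K$, for all definable valuations at once. Put $w=v_{Q,E}$. If $U$ witnesses $w(S)=Q$, then $U$ is a $v$-trap without exits, so $v(S)=Q$. Assuming $w(S)=P$, we build a $v$-plan for $P$ in $S$.

Let $(E_i)_{i<\omega}$ list the empty set and all $E_{\delta',m'}$ with $\delta'<\delta$ owned by $Q$. By induction, $w_{P,E_i}=w$ for each $i$. As $K$ is an $\omega$-model, it satisfies ``for all $i$, $w_{P,E_i}=w$''. Choose sets $O_i$ of positions, closed under extension, such that $E$ is the set of branches meeting every $O_i$.

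At stage $i$ we have a position $d$ and a $P$-restriction $U$ of $S^d$ with $w(U)=P$; initially $U=S$. By $w_{P,E_i}=w$ and Lemma \ref{val}(2), $U$ has a $P$-restriction $W$ such that $P$ wins every branch in $[W]\cap E_i$, and $w(W^e)=P$ for all $e\in W$. Take the $<_L$-least one. Let $R_d$ be the $Q$-restriction of $W$ which forbids $Q$ to move into $O_i$. Then $[R_d]\cap E=\varnothing$ and $w(W)=P$, so $v(R_d)=P$. Each exit $e$ of $R_d$ lies in $W\cap O_i$. From it we go to stage $i+1$ with the arena $W^e$.

A branch through infinitely many exits lies in $E$, and in $[W]$ for each $W$ chosen along it. If it lies in some $E_i$, then $P$ wins it by the choice of $W$. If not, $P$ owns the least $\delta'$ such that it projects into $D_{\delta'}$, and again wins it. So we have a plan, and the Claim is proved.

Finally, take $\delta=\gamma$ and $E=[T_\nu]$, with $P$ the owner of $\gamma$ and $v$ as in Lemma \ref{val}(1). Suppose $P$ does not win $T_\nu$. The Claim gives a $Q$-restriction $U$ in which $P$ has no winning strategy, and in which $Q$ wins all infinite branches. By the Gale--Stewart theorem $Q$ wins $U$, and hence $T_\nu$.
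\end{proof}

\SideTitle{The level $\lambda+2$.}

For the rest of this section $\nu=\lambda$. The next proof is the usual one for differences of $\Sigma^0_2$ sets; compare \cite{MT}.

\begin{proposition}\label{two}
Let $K$ be an $L$-model in which $\aleph_\lambda$ exists, and in which every set belongs to a level $\prec_1K$. Every $G\in\Delta^0_{\lambda+2}$ is determined in $K$.
\end{proposition}

\begin{proof}
Take a difference presentation. Consider arenas $S\subseteq T_\lambda$ in $K$, with losers assigned arbitrarily to terminal positions. We show by external induction on $\delta$ that $S$ is determined if all its branches in $K$ project into $D_\delta$.

Let $P$ own $\delta$. Choose trees $H_i$ $(i<\omega)$ such that $\bigcup_i[H_i]$ is the pullback of $\bigcup_{\delta'<\delta}D_{\delta'}$, and each $H_i$ is empty or has all its branches projecting into a single $D_{\delta'}$, $\delta'<\delta$. Let $A\prec_1K$ be a level containing all these data. By \ref{games}, whenever one of the games below has a winning strategy, it has one in $A$. So the following definitions and choices can be made in $K$.

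Let $W$ be the set of $d$ such that $Q$ wins $S^d$, and suppose the root is not in $W$. For $d\notin W$, form $S(d,i)$ by stopping $S^d$ at the first positions $e\supsetneq d$ outside $H_i$. Declare such an $e$ lost for $P$ iff $e\in W$. This game is determined, by induction or because it has length at most one. $Q$ does not win it, as $d\notin W$.

Now $P$ follows a winning strategy in $S(d_0,0)$, where $d_0$ is the root. If that game is stopped at $d_1$, he follows one in $S(d_1,1)$, and so on. If infinitely many games are stopped, the resulting branch avoids every $[H_i]$, so $P$ wins it.
\end{proof}

\SideTitle{The levels $\lambda$ and $\lambda+1$.}

A \emph{$\lambda$-model} is an $L$-model whose cardinals have order type $\lambda$ and are cofinal in its ordinals. Let $K$ be one, and let $G\in\Delta^0_{\lambda+1}$. For $p\in T_\lambda$, let $\xi_p<\lambda$ be least such that $k(\xi,j)>|p|$ for all $\xi\ge\xi_p$ and all $j$. Let $G_p$ be the pullback of $G$ to $(T_{\xi_p})^p$. We say that $p$ is \emph{won by $P$} if $P$ wins $G_p$ in $K$, and is \emph{determined} if one of the players does. By \ref{levels}(2) and \ref{games}, this depends only on $L_{\aleph_{\xi_p+1}}$.

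Combining strategies and applying \ref{unravel}(4), we get:
\begin{itemize}
\item[$(*)$] $p$ is won by $P$ if $P$ is to move and wins some successor of $p$, or if $Q$ is to move and $P$ wins all successors of $p$.
\end{itemize}
Also by \ref{unravel}(4), if the root is determined, then $G$ is determined in $K$.

\begin{proposition}\label{zero}
Every $G\in\Delta^0_\lambda$ is determined in every $\lambda$-model.
\end{proposition}

\begin{proof}
Otherwise $(*)$ gives, externally, a branch of $T_\lambda$ consisting of undetermined positions. Its projection lies in some $B_{\xi,j}$ which is contained in $G$ or disjoint from $G$. So some position $p$ on the branch accepts $B_{\xi,j}$. All infinite plays of $G_p$ then have the same winner, and $p$ is determined by the Gale--Stewart theorem.
\end{proof}

For $G\in\Delta^0_{\lambda+1}$, fix a difference presentation, with each $D_\delta$ given as a union of sets $B_{\xi,j}$. The \emph{grade} of $p$ is the least $\delta$ such that an initial segment of $p$ accepts a term of $D_\delta$; it is $\gamma$ if there is no such $\delta$.

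\begin{lemma}\label{one}
Let $M$ be an $\omega$-model of $\KP+V{=}L$, and let $K=L_e$ be a level of $M$ which is a $\lambda$-model. Let $p\in T_\lambda$, and suppose all positions of grade less than that of $p$ are determined in $K$. Then $L_{e+1}$ contains a strategy for $G_p$ which is winning in $M$.
\end{lemma}

\begin{proof}
Let $P$ own the grade $\delta$ of $p$. We may assume that $p$ is not won by $Q$. Define a strategy $\sigma$ for $P$ on $(T_\lambda)^p$ as follows. While the grade is $\delta$, he moves to the least position not won by $Q$. By $(*)$ he can do so, and no move of $Q$ leads to a position won by $Q$. If a position $q$ of smaller grade is reached, it is therefore won by $P$. From the first such $q$, he follows the lift \ref{unravel}(5) of his least winning strategy for $G_q$.

The strategy $\sigma$ is safe and definable over $K$. Its part of length $\le n$ is definable over a single $L_{\aleph_\xi}$ with $\xi<\lambda$, so it is amenable. Consider a branch of $\sigma$ in $M$. Either it has grade $\delta$ throughout, or it projects to a branch of a strategy which is winning in $K$, and so in $M$. In both cases $P$ wins it. Now apply \ref{unravel}(4).
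\end{proof}

\section{Determinacy and transitive models from weak Turing determinacy}\label{lower}

Here are the main theorem and its corollary. Their proofs close the section.

\begin{theorem}\label{main}
For recursive $\rho\ge2$ and $\eta$, the following are equivalent.
\begin{enumerate}
\item $\WTD_\rho(\Pi^0_{\rho+\eta})$.
\item $\WTD_\rho(\Sigma^0_{\rho+\eta+1})$.
\item $\Det(\Delta^0_{1+\eta})$.
\end{enumerate}
If $\eta=\nu+3$, they are also equivalent to\textup:
\begin{enumerate}
\item[(4)] Every true $\Pi^1_2$ sentence holds in some $\omega$-model of $\ZA{\nu}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{models}
For recursive $\rho\ge2$ and $\nu$\textup:
\begin{enumerate}
\item $\WTD_\rho(\Pi^0_{\rho+\nu+4})$ implies that $\ZA{\nu}$ has a transitive model.
\item $\WTD_\rho(\Sigma^0_{\rho+\nu+4})$ holds in every transitive model of $\ZA{\nu}$.
\end{enumerate}
\end{corollary}

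\SideTitle{The set of theories.}

Fix $\rho=1+\alpha$ and $\eta\ge3$. Either $\eta=\nu+3$, which defines $\nu$, or $\eta$ is one of $\lambda,\lambda+1,\lambda+2$, and we put $\nu=\lambda$. Fix also a true $\Pi^1_2$ sentence $\varphi$. We write it in the form ``for no real $x$ does the tree $R_x$ have a rank function'', with $R_x$ uniformly recursive in $x$. In this form it is $\Pi_1$, and it has its usual meaning in $L$-models.

A complete consistent theory $U\supseteq\KP+V{=}L$ has a term model $M_U$. Its domain is $\omega$, and its elementary diagram is uniformly recursive in $U$. Let $\mathsf T_\nu$ be the theory $\KP+V{=}L$ together with ``$\aleph_{\nu+1}$ exists in no level''. We quote three results from \cite[3.3, 3.4, 3.10]{Sam}.
\begin{itemize}
\item[(S1)] If $M_U$ is an $\omega$-model, its reals are recursive in $U$, are closed under hyperarithmetic reducibility, and do not include $U$.
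\item[(S2)] Assuming $V=L$, cofinally many countable admissible levels are isomorphic to the term models of their theories.
\item[(S3)] If $M,N$ are $\omega$-models of $\mathsf T_\nu$, a level of $M$ has at most one isomorphism onto a level of $N$.
\end{itemize}

\begin{definition}
Put $z=U^{(\alpha)}$. An infinite descending sequence $(d_i)$ of ordinals of $M_U$ is \emph{simple} if:
\begin{itemize}
\item for $\eta=\beta+2$: it is recursive in $z^{(\beta)}$;
\item for $\eta=\lambda$: it is recursive in $z^{(\xi)}$ for some $\xi<\lambda$;
\item for $\eta=\lambda+1$: there are an index $e$ and a total $U$-recursive $\ell\colon\omega\to\lambda$ such that, for all $i$, $\Phi_e$ with oracle $z^{(\ell(d_i))}$ computes $d_{i+1}$ from $(d_i,\ell(d_i))$.
\end{itemize}
$\cS$ is the set of complete consistent $U\supseteq\mathsf T_\nu+\varphi$ such that $M_U$ is an $\omega$-model with no simple descending sequence.
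\end{definition}

The third clause includes the sequences of the second, by taking $\ell$ constant.

\begin{lemma}\label{complexity}
$\cS$ is $\Pi^0_{\rho+\eta}$.
\end{lemma}

\begin{proof}
Apart from the condition on sequences, the definition is $\Pi^0_2$. That condition is $\Pi^0_3$ in $z^{(\beta)}$ in the first case, and $\Pi^0_1$ in $z^{(\lambda)}$ in the second. In the third case, fix $e$, $d_0$ and an index for $\ell$. The oracle $z^{(\lambda)}$ decides whether $\ell$ is total. It also decides whether the first $n$ steps converge and descend, because each step uses a known $z^{(\xi)}$ with $\xi<\lambda$. So the condition is $\Pi^0_2$ in $z^{(\lambda)}$. In all cases it is $\Pi^0_{1+\eta}$ in $z$, and \ref{classes} applies.
\end{proof}

\SideTitle{The common part.}

Until the proof of Theorem \ref{main}, fix distinct $U_1,U_2\in\cS$ with $U_1\equiv_\rho U_2$. Let $M,N$ be their term models, and put $u=U_1\oplus U_2$. Note that $u\rec U_i^{(\alpha)}$ for both $i$.

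By (S3), the union of all isomorphisms between levels of $M$ and levels of $N$ is an isomorphism $F\colon C\to C'$ between initial segments of the two models. Call $C$ \emph{principal} if it is $M$ or a level of $M$, and similarly for $C'$ in $N$.

They are not both principal. They cannot both be levels, since in $\omega$-models an isomorphism $L_a\cong L_b$ extends to $L_{a+\omega}\cong L_{b+\omega}$. They cannot be $M$ and $N$, since $U_1\ne U_2$. If $C=M$ and $C'$ is a level, then $U_1$ is a real of $N$, hence so is $U_2$, contrary to (S1). The remaining case is symmetric.

So we assume that \emph{$C$ is not principal}. There are then ordinals of $M$ above $C$, but no least one. Consequently:
\begin{itemize}
\item[$(\dagger)$] a set of $M$ which consists of ordinals of $C$ has its supremum in $C$.
\end{itemize}

By \ref{levels}(2) and $\mathsf T_\nu$, the cardinals of $C$ form a sequence $(\kappa_\xi)_{\xi<\theta}$ with $\theta\le\nu+1$. Every nonempty set of $C$ is, in $C$, an image of one of them. To see this, fix an infinite ordinal $c\in C$, and let $A$ increase through the levels of $C$. The cardinals $\le c$ of $A$ shrink to initial segments. Their order types are genuine ordinals, so they are eventually constant, and the last of them is a cardinal of $C$ which maps onto $c$. In particular, if $\theta$ is a limit, the $\kappa_\xi$ are cofinal in $C$.

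\begin{lemma}\label{compute}
\leavevmode
\begin{enumerate}
\item For $\xi<\theta$, $F\res\kappa_\xi$ is recursive in $u^{(\xi)}$, uniformly in $\xi$, $\kappa_\xi$ and $F(\kappa_\xi)$.
\item If $\theta=\xi+1$, then $F$ is r.e.\ in $u^{(\xi+1)}$, and its restriction to any level of $C$ is recursive in $u^{(\xi)}$.
\item For some fixed $m<\omega$, $u^{(\xi+m)}$ computes $\kappa_\xi$, uniformly in $\xi<\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider pairs of functions $g\in M$ and $h\in N$ which map $\kappa_\xi$ and $F(\kappa_\xi)$, respectively, onto levels, and which satisfy
\[
g(i)\in g(j)\iff h(Fi)\in h(Fj)\qquad\text{for all }i,j<\kappa_\xi .
\]
Let $F_\xi$ be the set of all pairs $(g(i),h(Fi))$ so obtained. It is $\Sigma^0_2$ in $u\oplus(F\res\kappa_\xi)$. Each pair $g,h$ induces an isomorphism of levels, so $F_\xi\subseteq F$. Taking $g\in C$ and $h=F(g)$, we see that $F_\xi$ includes $F\res L_{\kappa_{\xi+1}}$ if $\xi+1<\theta$, and equals $F$ if $\xi+1=\theta$.

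(1) The $\kappa_\zeta$ with $\zeta<\xi$ are the cardinals of $L_{\kappa_\xi}$, and similarly in $N$. So $\zeta\mapsto(\kappa_\zeta,F(\kappa_\zeta))$ is recursive in $u$ for $\zeta\le\xi$, uniformly in the given data. Now use effective transfinite recursion on $\zeta\le\xi$. For $\zeta=0$, match the numerals. At a successor, $F\res\kappa_{\zeta+1}$ is a restriction of $F_\zeta$, so its graph is r.e.\ in $u^{(\zeta+1)}$, and its domain is recursive in $u$. At a limit, take the union.

(2) The first assertion follows from $F=F_\xi$. For the second, fix $g\in C$ mapping $\kappa_\xi$ onto the level, and use $F(g(i))=F(g)(Fi)$.

(3) The ordinal $\kappa_{\xi+1}$ is the least one above $\kappa_\xi$ which is not the image of $\kappa_\xi$ under a function in the domain of $F_\xi$. Its image under $F$ has the same description in $N$. By (1), this pair is computed from the previous pair by a fixed number of jumps over $u^{(\xi)}$. At a limit $\xi$, the sequence of earlier pairs is recursive in $u^{(\xi)}$, and a fixed number of further jumps finds the two suprema.
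\end{proof}

\begin{lemma}\label{step}
Suppose $\theta$ is a limit, and let $d$ be a limit ordinal of $M$ above $C$. Then some $\kappa_\zeta$ is not a cardinal of $L_d$. From $d$ and any such $\zeta$, $u^{(\zeta+m)}$ uniformly computes a limit ordinal $d'<d$ above $C$.
\end{lemma}

\begin{proof}
If all the $\kappa_\zeta$ were cardinals of $L_d$, they would be its first $\theta$ cardinals. They would then form a set of $M$, contrary to $(\dagger)$. Given $\zeta$, compute $\kappa_\zeta$, and let $L_{d'}$ be the union of the levels of $M$ in which $\kappa_\zeta$ is a cardinal.
\end{proof}

\begin{lemma}\label{theta}
Either $\theta=\nu+1$, or else $\theta=\lambda$ and $\eta\in\{\lambda,\lambda+1\}$.
\end{lemma}

\begin{proof}
Suppose $\theta=\xi+1$ with $\xi<\nu$. Then $C$ is recursive in $u^{(\xi+2)}$, so this oracle computes a descending sequence above $C$. That sequence is simple, since $\xi+2\le\nu+1$, and $\xi+2<\nu$ when $\nu$ is a limit.

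Suppose $\theta$ is a limit, so that $\theta\le\nu$. Iterating Lemma \ref{step}, with a search for $\zeta$ at each step, gives a descending sequence recursive in $u^{(\theta)}$. It is simple, except possibly in the two cases listed.
\end{proof}

\SideTitle{Reflection in the common part.}

Suppose that $\eta$ is $\nu+3$ or $\lambda+2$, and write $\eta=\beta+2$. Then $\kappa=\kappa_\nu$ is the largest cardinal of $C$. By the definition of $\cS$, a nonempty set of ordinals of $M$, or of $N$, which is r.e.\ in $u^{(\beta)}$ has a least element.

Call a level of $M$ \emph{flat} if it contains $\kappa$ and satisfies ``every nonempty set is an image of $\kappa$''. For levels of $N$, use $F(\kappa)$.

\begin{lemma}\label{key}
Let $n<\omega$. Let $A$ be a level of $M$ with $C\prec_nA$, and let $B$ be $N$ or a level of $N$, with $C'\prec_nB$ \textup(possibly $B=C'$\textup). Let $\kappa+1\subseteq Y\subseteq C$, with $F\res Y$ r.e.\ in $u^{(\beta)}$. Then\textup:
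\begin{enumerate}
\item Every set of $C$ belongs to a level $\prec_nC$.
\item There is a flat level $A'\prec_nA$, with $C\subseteq A'$, such that each $\Sigma_{n+1}$ formula with parameters in $Y$ which holds in $A'$ holds in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cE\in M$ be the set of flat levels $\prec_nA$. It is closed under unions of chains in $M$. Let $\cE'$ be the class of flat levels of $N$ which are $\prec_nB$. For a level $E\in C$ we have $E\prec_nA$ iff $E\prec_nC$, and likewise in $N$. So $F$ maps $\cE\cap C$ into $\cE'$.

(1) Take a level $E_0\in C$ containing $\kappa$. In $M$, let $E_{i+1}$ be the least level containing a map of $\kappa$ onto $E_i$, and containing a witness for each $\Sigma_n$ statement true in $A$ with parameters in $E_i$. If $E_i\in C$, each of these objects can be found in $C$, so $E_{i+1}\in C$ by $(\dagger)$. As $M$ is an $\omega$-model, $(\dagger)$ also gives $\bigcup_iE_i\in C$. This level is in $\cE$.

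(2) By the proof of (1), $\cE$ is cofinal in $C$. So it has arbitrarily low members above $C$: take the union of its members below a given ordinal above $C$.

For a formula $\psi$ with parameters in $Y$, let $E(\psi)$ be the least member of $\cE$ which contains the parameters and satisfies $\psi$, if there is one. Let $\psi^F$ result from applying $F$ to the parameters. Put
\[
X=\{E(\psi)\mid E(\psi)\text{ exists, and no member of $\cE'$ satisfies }\psi^F\}.
\]
The elementary diagrams of $M$ and $N$ are recursive in $u$, so $X$ is r.e.\ in $u^{(\beta)}$. Thus $X$ is empty or has a least member. Also $X\cap C=\varnothing$, since $F$ maps $\cE\cap C$ into $\cE'$. Choose $A'\in\cE$ above $C$ and strictly below every member of $X$.

Let $\psi$ be $\Sigma_{n+1}$, with parameters $\vec q$ in $Y$, and true in $A'$. Put $E=E(\psi)$, so that $E\subseteq A'$ and $E\notin X$. If $E\in C$, then $E\prec_nC$, and $\psi$ holds in $C$ as required. Suppose instead that $E$ is above $C$.

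Let $\psi_*$ say: ``$\psi$ holds, and it holds in no flat level which contains $\vec q$ and is $\Sigma_n$-elementary in the universe''. Then $E\models\psi_*$. If $\chi$ is any formula with parameters in $Y$ true in $E$, then $E(\psi_*\wedge\chi)=E$. As $E\notin X$, some member of $\cE'$ satisfies $(\psi_*\wedge\chi)^F$. But $\cE'$ is a $\prec_n$-chain, so only one of its members, say $E'$, satisfies $\psi_*^F$. Hence
\[
E\models\chi\iff E'\models\chi^F
\]
for all $\chi$ with parameters in $Y$.

The elements of $E$ definable from $\vec q$ and ordinals $\le\kappa$ form an elementary substructure. It is transitive, since $E$ is flat. It is therefore a flat level satisfying $\psi$, and by $\psi_*$ it is all of $E$. The same holds for $E'$, with $F(\vec q)$ and $F(\kappa)$. So the displayed equivalence gives an isomorphism $E\cong E'$. Then $E\subseteq C$, a contradiction.
\end{proof}

\begin{proposition}\label{common}
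There is an $L$-model $K\models\varphi$ in which every $G\in\Delta^0_{1+\eta}$ is determined. If $\eta=\nu+3$, it can be taken to satisfy $\ZA{\nu}$.
\end{proposition}

\begin{proof}
In each case $K$ will be an initial segment of $M$, so it will satisfy the $\Pi_1$ sentence $\varphi$. By Lemma \ref{theta}, the following cases are exhaustive.

\smallskip
\emph{Case 1\textup: $\eta=\nu+3$.} Here $\beta=\nu+1$, so by \ref{compute}(2) we may use Lemma \ref{key} with $Y=C$. We find by induction $A_n$ and $B_n$ satisfying its hypotheses for $n$. For $n=0$ this is trivial. Given $A_n,B_n$, let $A_{n+1}$ be the level $A'$ of the lemma. Then $C\prec_nA'$, and \ref{key}(2) improves this to $C\prec_{n+1}A'$. If $C'$ is principal, take $B_n=C'$ for all $n$. Otherwise start with a level $B_0\supseteq C'$, and obtain $B_{n+1}$ from the lemma with $M$ and $N$ exchanged.

By \ref{key}(1), for every $n$, $C$ is a union of levels $\prec_nC$. This gives Separation and Collection in $C$. So $K=C$ satisfies $\ZA{\nu}$, and Theorem \ref{three} applies.

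\smallskip
\emph{Case 2\textup: $\eta=\lambda+2$.} Here $\beta=\nu=\lambda$. Let $Y$ be any level of $C$ containing $\kappa$. By \ref{compute}(2), Lemma \ref{key} applies to $Y$ with $n=0$, and gives a level $A'$. Let $H\in M$ be the set of elements $\Sigma_1$-definable in $A'$ from parameters in $Y$. Then $H\prec_1A'$, and $H$ is transitive since $A'$ is flat. So $H$ is a level. By \ref{key}(2), $H\subseteq C$. Hence $H\in C$ and $H\prec_1C$, which also makes $H$ admissible. As $Y$ was arbitrary, Proposition \ref{two} applies to $K=C$.

\smallskip
\emph{Case 3\textup: $\eta\in\{\lambda,\lambda+1\}$ and $\theta=\lambda+1$.} Let $K$ be the $\lambda$-model $L_{\kappa_\lambda}$, and let $G\in\Delta^0_{\lambda+1}$. Suppose $K$ has an undetermined position, and take one, $p$, of least grade. By Lemma \ref{one}, $C$ contains a strategy for $G_p$ which is winning in $M$. This strategy is a bounded subset of $K$, so it belongs to $K$ by \ref{levels}(2). That is a contradiction.

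\smallskip
\emph{Case 4\textup: $\eta=\theta=\lambda$.} Here $C$ is a $\lambda$-model, and Proposition \ref{zero} applies to $K=C$.

\smallskip
\emph{Case 5\textup: $\eta=\lambda+1$ and $\theta=\lambda$.} Again let $K$ be the $\lambda$-model $C$. Suppose that, for some $G\in\Delta^0_{\lambda+1}$, it has an undetermined position. Take one, $p$, of least grade $\delta$. We use $p$ to eliminate the search for $\zeta$ in Lemma \ref{step}.

No strategy in $C$ wins $G_p$ in $M$. So, by Foundation in $M$, we can choose a limit $d_0$ above $C$ which is so low that $L_{d_0+1}$ contains no such strategy, and $\kappa_{\xi_p+1}$ is a cardinal of $L_{d_0}$. For each limit $d\le d_0$ above $C$, we define $\zeta(d)<\lambda$ such that $\kappa_{\zeta(d)}$ is not a cardinal of $L_d$.

If the cardinals of $L_d$ have order type less than $\lambda$, let $\zeta(d)$ be that order type. This works by \ref{levels}(2).

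Otherwise, let $e\le d$ be the supremum of the first $\lambda$ cardinals of $L_d$. Then $L_e$ is a $\lambda$-model with the same $L_{\aleph_{\xi_p+1}}$ as $C$. So $p$ is one of its positions, with the same grade and the same game $G_p$. By Lemma \ref{one} and the choice of $d_0$, $L_e$ has an undetermined position of grade less than $\delta$. Let $q$ be the $<_L$-least one, and put $\zeta(d)=\xi_q+1$. If $\kappa_{\zeta(d)}$ were a cardinal of $L_d$, then $L_e$ and $C$ would have the same $L_{\aleph_{\xi_q+1}}$. Then $q$ would be an undetermined position of $C$ of grade less than $\delta$, which is impossible.

This recipe is first order in $M$ and does not mention $C$. Giving it the value $0$ where it does not apply, we obtain a total $U_1$-recursive function $\zeta$. Iterating Lemma \ref{step} from $d_0$ now produces a simple descending sequence, with $\ell(d)=\zeta(d)+m$. This contradicts $U_1\in\cS$.
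\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
For $\eta\le2$, statements (1)--(3) all hold, by Theorem \ref{easy} and Davis's theorem. Let $\eta\ge3$. Theorem \ref{easy} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is trivial.

Assume (1), and let $\varphi$ be any true $\Pi^1_2$ sentence. We claim that the conclusion of Proposition \ref{common} holds. If $\aleph_{\nu+1}$ exists in some level, call it $\mu$. Then $L_\mu$ satisfies $\varphi$ and $\ZA{\nu}$. Since $\eta\le\nu+3$, Theorem \ref{three} shows that $K=L_\mu$ will do.

Otherwise every admissible level satisfies $\mathsf T_\nu+\varphi$. The theories of the levels in (S2) then belong to $\cS$, as their term models are wellfounded. So $\cS$ is cofinal, by (S1). By Lemma \ref{complexity} and (1), there are distinct $U_1\equiv_\rho U_2$ in $\cS$, and Proposition \ref{common} applies. This proves the claim.

When $\eta=\nu+3$, the claim gives (4). For any $\eta\ge3$ it gives (3): if some $G\in\Delta^0_{1+\eta}$ were not determined, we could take for $\varphi$ the $\Pi^1_2$ sentence saying so. The same choice of $\varphi$, together with Theorem \ref{three}, gives (4)$\Rightarrow$(3).
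\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{models}}]
(1) The sentence ``$\ZA{\nu}$ has no countable transitive model'' is $\Pi^1_2$. It fails in every $\omega$-model of $\ZA{\nu+1}$, by \ref{levels}(2) and the L\"owenheim--Skolem theorem. By Theorem \ref{main}, with $\eta=(\nu+1)+3$, it is false.

(2) A transitive model of $\ZFm$ is $\Pi^1_1$-correct, so its codes for $\Delta^0_{1+\nu+3}$ sets really are such codes. If $\aleph_\nu$ exists in it, it therefore satisfies $\Det(\Delta^0_{1+\nu+3})$, by Theorem \ref{three}. Now apply Theorem \ref{easy} inside the model.
\end{proof}

\section{Appendix}

We prove Proposition \ref{unravel}. The construction is Martin's, in the form with terminal positions used in \cite{MarB}. What has to be checked is that it uses strategies only through their parts of bounded length.

\SideTitle{One step.}

Let $T\in K$ be an arena rooted at the empty sequence, $H\subseteq T$ a tree in $K$, and $k$ an even integer. We define an arena $T'$ which agrees with $T$ up to length $k$.

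At a nonterminal $p$ of length $k$, I makes a move $a$ of $T$. Let $Z$ be the set of minimal positions $r\supseteq p^\frown a$ such that $|r|\ge k+2$ and $r\in T\setminus H$. Along with $a$, I names a set $X\subseteq Z$ in $K$. Unless $p^\frown a$ is terminal, II makes her move and either \emph{accepts}, or \emph{challenges} some $r\in X$. If she challenges $r$, the play must follow $r$, beginning with her present move, and then continues in $T$. If she accepts, the play continues in $T$ but stops on reaching any $r\in Z$. It is then won by I if $r\in X$, and by II otherwise. Other terminal positions keep their losers.

The projection $T'\to T$ erases the extra moves. Any infinite branch of $T'$ projects into $[H]$ iff II accepted.

\smallskip
\emph{Projecting a safe amenable strategy $\sigma'$.} If $\sigma'$ is for I, he follows it, pretending that II accepts. If some $r\in Z$ is reached, then $r\in X$ by safety. From then on he pretends that II challenged $r$.

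If $\sigma'$ is for II, let $Y$ be the set of $r\in Z$ which $\sigma'$ challenges in reply to some $(a,X)$. By amenability $Y\in K$. She pretends that I named $Z\setminus Y$, which $\sigma'$ must accept. If some $r\in Z$ is reached, then $r\in Y$ by safety. From then on she pretends that I named the $<_L$-least $X$ against which $\sigma'$ challenges $r$.

In both cases the resulting strategy is safe. Each of its branches $x$ has an explicitly defined lift to a branch of $\sigma'$, which agrees with $x$ up to length $k$. For even $n$, its part of length $\le n$ is defined in $K$ from the corresponding part of $\sigma'$, and equals that part if $n\le k$.

\smallskip
\emph{Lifting a safe strategy $\sigma\in K$.} If $\sigma$ is for I, he names $X=Z\cap\sigma$. If it is for II, she challenges the least member of $X\cap\sigma$, and accepts if there is none. All other moves follow $\sigma$. The result is safe, belongs to $K$, projects into $\sigma$, and agrees with $\sigma$ up to length $k$.

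\SideTitle{The iteration.}

Starting from $\omega^{<\omega}$, perform one step for each $(\xi,j)\in\nu\times\omega$, in lexicographic order, with $k=k(\xi,j)$. For each $n$, only finitely many steps alter positions of length $\le n$. So at limit stages we can take the eventual values of the arenas and projections. Let $T_\xi$ be the arena reached just before step $(\xi,0)$, and let $T_\nu$ be the final one.

At step $(0,j)$, $H$ is the pullback of a recursive tree for $B_{0,j}$. At step $(\xi,j)$ with $\xi>0$, $H$ consists of the positions along which II has not accepted at any step $(\xi',j')$ such that $B_{\xi',j'}$ is a term of the complement of $B_{\xi,j}$. A position of length $k(\xi,j)+2$ accepts $B_{\xi,j}$ if II accepted at step $(\xi,j)$. Clause (3) follows by induction on $\xi$, for arbitrary branches. Clause (2) is immediate.

Since $k(\xi,j)$ increases with $j$, the arena to which step $(\xi,j)$ is applied projects injectively into $T_\xi$ above each position of length $k(\xi,j)$. So the sets $X$ and positions $r$ of that step can be recorded as subsets and elements of $T_\xi$. By induction and \ref{levels}(2), these lie in $L_{\aleph_{\xi+1}}$. The construction up to $T_\xi$ can thus be carried out in any admissible level containing $L_{\aleph_\xi}$, with the same result. This gives (1). It also gives definability and, with (2), amenability.

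For (5), lift step by step, taking eventual values at limit stages.

For (4), let $\sigma$ be safe and amenable on $T_\zeta$. For each earlier stage $s$ we define a strategy $\sigma_s$ on the arena of that stage. For even $n$, its part of length $\le n$ is obtained from that of $\sigma$ by projecting through the finitely many intervening steps which have $k<n$. These definitions cohere, and take place in $K$. Each $\sigma_s$ is safe and amenable, and is the projection of $\sigma_{s+1}$. At a limit stage, $\sigma_s$ is the eventual value of the earlier strategies. Given a branch of the strategy so obtained on $T_\xi$, lift it one step at a time. Each of its initial segments changes only finitely often, so at limit stages we take the eventual value. The result is the required branch of $\sigma$.

Finally, a step with $k>n$ acts separately above each position of length $\le n$. This gives the last sentence of the proposition.\qed

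\end{document}
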